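\documentclass[a4paper,11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Eps}{\epsilon}
\newcommand{\Pc}{\mathcal P_c}
\newcommand{\F}{\mathcal F}
\newcommand{\T}{\mathcal T}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Lip}{Lip}

\title{A short proof of the zero-inertia limit\\ for aggregation with alignment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fetecau, Sun and Tan proved that a kinetic equation with attraction, repulsion and
alignment converges, as the inertia $\Eps$ tends to zero, to a first-order model whose
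velocity is determined implicitly. We give a short proof of this theorem under the same
hypotheses. Both models are treated as ordinary differential equations in the supremum
norm. One contraction estimate for the alignment operator gives their well-posedness and a
differential inequality, from which the limit follows by Gronwall's lemma. The proof also
shows that the densities converge at the optimal rate $O(\Eps)$ in the
$\infty$-Wasserstein distance.
\end{abstract}

\section{Introduction}

Models of swarming usually combine repulsion, attraction and alignment. A second-order
model lets these interactions accelerate the individuals, as in the Cucker--Smale system
\cite{CS}. A first-order model neglects inertia and requires them to balance at every
instant. This note concerns the passage from the one description to the other.

The first-order model, studied by Fetecau, Sun and Tan \cite{FST}, governs a probability
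measure $\rho(t)$ on $\R^d$ and a velocity field $u$:
\begin{subequations}\label{eq:macro}
\begin{gather}
 \partial_t\rho+\nabla_x\cdot(\rho u)=0,\qquad \rho(0)=\rho_0,\label{eq:cont}\\
 (\phi*\rho)\,u=\phi*(\rho u)-\nabla K*\rho,\label{eq:balance}\\
 \int_{\R^d}u\dd\rho=0.\label{eq:mom}
\end{gather}
\end{subequations}
Here $K$ is the interaction potential, $\phi$ is the influence function, and $\phi*$ means
convolution with $\phi(|\cdot|)$. Adding a constant to $u$ preserves the implicit equation
\eqref{eq:balance}, and \eqref{eq:mom} removes this freedom. The second-order model is the
kinetic equation
\begin{subequations}\label{eq:kinetic}
\begin{gather}
 \partial_t f_\Eps+v\cdot\nabla_xf_\Eps=\frac1\Eps\nabla_v\cdot\big(F[f_\Eps]f_\Eps\big),
 \qquad f_\Eps(0)=f_0,\\
 F[f](x,v)=\int_{\R^{2d}}\big[\phi(|x-y|)(v-v^*)+\nabla K(x-y)\big]\dd f(y,v^*).
\end{gather}
\end{subequations}
We work under the hypotheses of \cite{FST}:
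\begin{equation}\label{H}\tag{H}
\begin{gathered}
 K\text{ is even},\qquad \nabla K\in W^{1,\infty}(\R^d),\\
 \phi\in W^{1,\infty}(\R^+)\text{ is positive and non-increasing},\qquad
 \int_0^\infty\phi(r)\dd r=\infty.
\end{gathered}
\end{equation}
We write $\Pc$ for the compactly supported probability measures.

The main theorem of \cite{FST} (Theorem~4.1; we use the numbering of the arXiv version)
says that, if $f_0\in\Pc(\R^{2d})$ has zero momentum, then the spatial marginal
$\rho_\Eps(t)$ of $f_\Eps(t)$ converges weak-$*$ to the unique solution of
\eqref{eq:macro}. The proof there follows the compactness method of Jabin \cite{Jabin} and
Fetecau and Sun \cite{FS}. It constructs the solution of \eqref{eq:macro} by a fixed point
in the Wasserstein metric, bounds the supports, shows that $\int|F[f_\Eps]|^2\dd f_\Eps$
is small, extracts convergent subsequences and identifies their limits. A further argument
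based on Tikhonov's theorem \cite{Tikhonov} gives the convergence of the characteristics
and of $f_\Eps$ itself \cite[Theorems~4.4 and~4.5]{FST}.

Rates of convergence have since been obtained for related models: by Carrillo and Choi for
kinetic equations with local alignment \cite{CC20} and for particle systems \cite{CC21}, by
Choi for pressureless Euler equations \cite{Choi}, and by Huang, Lv and Wang in the
presence of noise \cite{HLW}. These models all contain a linear friction $-\gamma v$ with
$\gamma>0$, which \eqref{eq:kinetic} lacks. The closest result,
\cite[Theorem~1.2]{CC21}, is a modulated energy estimate which requires $\gamma$ to be
large and a strong solution of the limit equation to be given. For \eqref{eq:kinetic} we
know of no earlier proof other than that of \cite{FST}.

We label the particles of \emph{both} models by the points of $\supp f_0$ and compare
positions and velocities label by label. In these variables, alignment contracts
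velocities of zero mean in the supremum norm (Proposition~\ref{prop:contraction}). This
gives one differential inequality (Proposition~\ref{prop:relax}) for the distance from the
kinetic velocity to an arbitrary Lipschitz comparison velocity. Comparing with zero bounds
the supports, and comparing with the macroscopic velocity proves the limit. The only tools
are the contraction principle, the Picard--Lindel\"of theorem and Gronwall's lemma. No
result of \cite{FST} is assumed.

The ingredients have precedents. Using zero momentum to subtract a lower bound from $\phi$
is the device of \cite[Propositions~2.1 and~3.4]{FST}; it is a form of Doeblin's argument
for Markov chains, and related estimates appear in \cite{MT}. Our support bound uses the
Lyapunov functional of Ha and Liu \cite{HL}. At fixed inertia, Lear, Leslie, Shvydkoy and
Tadmor \cite{LLST} compare two alignment flows with equal momenta in the supremum norm,
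and Carrillo, Choi and Tadmor \cite{CCT} treat alignment as an ODE for bounded functions of
a label. Regarding the limit as a solution of the inertial problem with an error $O(\Eps)$
is standard in singular perturbation theory and is used in \cite{CC21}. Our contribution is
to combine these ideas so that the fluctuation estimate, the compactness argument and
Tikhonov's theorem are no longer needed.

Section~\ref{sec:macro} solves \eqref{eq:macro}, and Section~\ref{sec:kinetic} solves
\eqref{eq:kinetic} and derives the differential inequality. The limit theorem is stated and
proved in Section~\ref{sec:limit}. Two examples in Section~\ref{sec:examples} show that the
rate and the condition on the tail of $\phi$ are sharp.

\section{Well-posedness of the first-order model}\label{sec:macro}

Solutions are understood in the transport sense of \cite{CCR,FST}. Throughout, a
\emph{curve in $\Pc$} is a weakly continuous family of probability measures, indexed by
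$t\in[0,T]$ and supported in a common compact set. The symbol $\#$ denotes push-forward.

\begin{Definition}\label{def:macro}
A solution of \eqref{eq:macro} consists of a curve $\rho$ in $\Pc(\R^d)$ and a locally
bounded Borel field $u$ on $[0,T]\times\R^d$ such that
\eqref{eq:balance}--\eqref{eq:mom} hold at each time and $\rho(t)=\T^t\#\rho_0$, where
$\T^t$ is the flow of $u$ starting from $\supp\rho_0$.
\end{Definition}

It makes no difference whether \eqref{eq:balance} is imposed on $\supp\rho(t)$ or on all
of $\R^d$, since division by $\phi*\rho>0$ extends $u$ uniquely off the support. The same
division shows that $u$ is locally Lipschitz in $x$, uniformly in $t$. Its trajectories are
therefore unique and depend continuously on their starting points.

Fix $f_0\in\Pc(\R^{2d})$ with spatial marginal $\rho_0$; if only $\rho_0$ is given, take
$f_0=\rho_0\otimes\delta_0$. The set of labels is $A=\supp f_0$, and we use the Banach
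spaces
\[
 E=C(A;\R^d),\qquad E_0=\Big\{Z\in E:\int_AZ\dd f_0=0\Big\},\qquad
 \norm Z=\max_{a\in A}|Z(a)|.
\]
Let $X_0,V_0\in E$ be the coordinate maps $X_0(x,v)=x$ and $V_0(x,v)=v$. For $X,V\in E$
define
\begin{align*}
 L_XV(a)&=\int_A\phi(|X(a)-X(b)|)\big(V(a)-V(b)\big)\dd f_0(b),\\
 \F(X,V)(a)&=L_XV(a)+\int_A\nabla K\big(X(a)-X(b)\big)\dd f_0(b).
\end{align*}
Both integrands change sign when $a$ and $b$ are exchanged, so $\F$ takes values in $E_0$.
With $\kappa=\norm{\nabla K}_{L^\infty}$ and $\ell=4\Lip\phi+2\Lip\nabla K$, the
definitions give
\begin{equation}\label{eq:F}
 \norm{\F(X,0)}\le\kappa,\qquad
 \norm{\F(X,V)-\F(Y,V)}\le\ell\,(1+\norm V)\norm{X-Y}.
\end{equation}
Since also $\norm{L_XV}\le2\phi(0)\norm V$, the map $\F$ is Lipschitz on bounded sets.

\begin{Proposition}[Contraction]\label{prop:contraction}
For $X\in E$, $Z\in E_0$ and $0<h\le1/\phi(0)$,
\begin{equation}\label{eq:contraction}
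 \norm{Z-hL_XZ}\le\big(1-h\phi(2\norm X)\big)\norm Z.
\end{equation}
Consequently, $\F(X,\cdot)$ has exactly one zero $U(X)$ in $E_0$, and
\begin{equation}\label{eq:static}
 \phi(2\norm X)\,\norm{Z-U(X)}\le\norm{\F(X,Z)}\qquad\text{for all }Z\in E_0.
\end{equation}
\end{Proposition}

\begin{proof}
Put $\eta=\phi(2\norm X)$ and $m(a,b)=\phi(|X(a)-X(b)|)\in[\eta,\phi(0)]$. As $Z$ has mean
zero,
\[
 (Z-hL_XZ)(a)=\Big(1-h\int_Am(a,b)\dd f_0(b)\Big)Z(a)
 +h\int_A\big(m(a,b)-\eta\big)Z(b)\dd f_0(b).
\]
The weights on the right are non-negative and have total mass $1-h\eta$. This proves
\eqref{eq:contraction}. Hence $Z\mapsto Z-h\F(X,Z)$ is a contraction of $E_0$ with ratio
$1-h\eta$. Its unique fixed point $U(X)$ satisfies
\[
 \norm{Z-U(X)}\le h\norm{\F(X,Z)}+(1-h\eta)\norm{Z-U(X)},
\]
which is \eqref{eq:static}.
\end{proof}

Take $Z=0$ and then $Z=U(Y)$ in \eqref{eq:static}. By \eqref{eq:F} and $\F(Y,U(Y))=0$,
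\begin{equation}\label{eq:U}
 \norm{U(X)}\le\frac{\kappa}{\phi(2\norm X)},\qquad
 \norm{U(X)-U(Y)}\le\frac{\ell\,(1+\norm{U(Y)})}{\phi(2\norm X)}\norm{X-Y}.
\end{equation}
Thus $U$ too is Lipschitz on bounded sets. By the Picard--Lindel\"of theorem, an ODE in a
Banach space with such a right-hand side has a unique maximal solution, which is global
unless it becomes unbounded in finite time. To exclude this we use
\[
 \Psi(r)=\int_0^r\phi(2s)\dd s,
\]
which by \eqref{H} is an increasing bijection of $[0,\infty)$.

\begin{Theorem}[Well-posedness of the first-order model]\label{thm:macro}
Assume \eqref{H} and let $\rho_0\in\Pc(\R^d)$. The equation
\begin{equation}\label{eq:Y}
 \dot Y=U(Y),\qquad Y(0)=X_0,
\end{equation}
has a unique global solution in $E$, and
\begin{equation}\label{eq:Ybound}
 \Psi(\norm{Y(t)})\le\Psi(\norm{X_0})+\kappa t.
\end{equation}
For every $T>0$, system \eqref{eq:macro} has exactly one solution $(\rho,u)$ on $[0,T]$.
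The field $u$ is continuous, and
\begin{equation}\label{eq:dictionary}
 \rho(t)=Y(t)\#f_0,\qquad Y(t,a)=\T^t(X_0(a)),\qquad \dot Y(t,a)=u(t,Y(t,a)).
\end{equation}
\end{Theorem}

\begin{proof}
On the maximal interval of existence of $Y$, let
$r(t)=\norm{X_0}+\int_0^t\norm{\dot Y}\dd s\ge\norm{Y(t)}$. By \eqref{eq:U} and the
monotonicity of $\phi$, we have $\Psi(r)'=\phi(2r)\norm{U(Y)}\le\kappa$. This gives
\eqref{eq:Ybound}, so $Y$ is global.

\smallskip
\emph{Existence.} Set $\rho(t)=Y(t)\#f_0$ and
\begin{equation}\label{eq:u}
 u(t,x)=\frac1{\phi*\rho(t,x)}
 \int_A\big[\phi(|x-Y(t,b)|)\,\dot Y(t,b)-\nabla K(x-Y(t,b))\big]\dd f_0(b).
\end{equation}
This field is continuous, and locally Lipschitz in $x$ uniformly on $[0,T]$. The identity
$\F(Y,\dot Y)=0$ says precisely that $\dot Y(t,a)=u(t,Y(t,a))$. Hence
\eqref{eq:dictionary} holds and $\rho(t)=\T^t\#\rho_0$. Substituting $\dot Y=u(t,Y)$ in
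\eqref{eq:u} gives \eqref{eq:balance}, and $\dot Y\in E_0$ gives \eqref{eq:mom}.

\smallskip
\emph{Uniqueness.} Given any solution, define $Y(t,a)=\T^t(X_0(a))$. Then
$Y\in C([0,T];E)$ and $\rho(t)=Y(t)\#f_0$. The function $Z=u(t,Y(t,\cdot))$ belongs to
$E_0$ by \eqref{eq:mom}, and $\F(Y(t),Z)=0$ by \eqref{eq:balance}. So $Z=U(Y(t))$ and
$Y(t)=X_0+\int_0^tU(Y)\dd s$. Thus $Y$ is the solution of \eqref{eq:Y}. This determines
$\rho$, and \eqref{eq:balance} then forces \eqref{eq:u}.
\end{proof}

\begin{Remark}
For fields that are locally Lipschitz in $x$, as here, transport by the flow is equivalent
to \eqref{eq:cont} in the sense of distributions \cite[Section~8.1]{AGS}. Uniqueness
therefore holds for that formulation as well. Theorem~2.4 of \cite{FST} also lists
continuity of $t\mapsto u(t)$ in $W^{1,\infty}(\supp\rho)$. This property is part of
neither the definition of a solution nor the limit theorem, and we do not consider it.
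\end{Remark}

\section{Well-posedness and a uniform bound for the kinetic model}\label{sec:kinetic}

From now on $f_0$ has zero momentum, that is, $V_0\in E_0$. As in \cite{CCR,FST}, a
solution of \eqref{eq:kinetic} is a curve $f_\Eps$ in $\Pc(\R^{2d})$ obtained by pushing
$f_0$ forward along the characteristics $\dot x=v$, $\Eps\dot v=-F[f_\Eps(t)](x,v)$. The
characteristic field is continuous, locally Lipschitz in $(x,v)$ and of linear growth, so
its flow is continuous. By a change of variables,
\[
 F[(X,V)\#f_0]\big(X(a),V(a)\big)=\F(X,V)(a)\qquad\text{for }X,V\in E.
\]
Hence the characteristics $(X(t,a),V(t,a))$ issued from the points $a\in A$ solve
\begin{equation}\label{eq:XV}
 \dot X=V,\qquad \Eps\dot V=-\F(X,V),\qquad (X,V)(0)=(X_0,V_0)
\end{equation}
in $E\times E$. Conversely, a solution of \eqref{eq:XV} gives the solution
$f_\Eps=(X,V)\#f_0$ of \eqref{eq:kinetic}. Since $\F$ takes values in $E_0$, the velocity
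$V(t)$ stays in $E_0$. We suppress the dependence of $(X,V)$ on $\Eps$.

The next estimate is the counterpart of \eqref{eq:static} with inertia.

\begin{Proposition}[Relaxation inequality]\label{prop:relax}
Let $(X,V)$ solve \eqref{eq:XV} on $[0,T]$, and let $Z:[0,T]\to E_0$ be Lipschitz with
constant $\Lambda$. Then $q=\norm{V-Z}$ is Lipschitz and, for almost every $t$,
\begin{equation}\label{eq:relax}
 \Eps q'+\phi(2\norm X)\,q\le\norm{\F(X,Z)}+\Eps\Lambda.
\end{equation}
\end{Proposition}

\begin{proof}
The function $q$ is the norm of a Lipschitz curve. Fix a time $t<T$ at which it is
differentiable, and let $h\downarrow0$. Since $\F(X,V)=L_X(V-Z)+\F(X,Z)$, equation
\eqref{eq:XV} gives
\[
 V(t+\Eps h)-Z(t)=(I-hL_X)(V-Z)-h\F(X,Z)+o(h),
\]
with the right-hand side evaluated at $t$. By \eqref{eq:contraction} and
$\norm{Z(t+\Eps h)-Z(t)}\le\Eps h\Lambda$,
\[
 q(t+\Eps h)\le\big(1-h\phi(2\norm X)\big)q(t)+h\norm{\F(X,Z)}+\Eps h\Lambda+o(h).
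\]
Subtract $q(t)$ and divide by $h$.
\end{proof}

\begin{Proposition}[Global existence and uniform bound]\label{prop:support}
For every $\Eps>0$, system \eqref{eq:XV}, and hence \eqref{eq:kinetic}, has a unique global
solution. It satisfies
\begin{equation}\label{eq:Xbound}
 \Eps\norm{V(t)}+\Psi(\norm{X(t)})\le\Eps\norm{V_0}+\Psi(\norm{X_0})+\kappa t.
\end{equation}
\end{Proposition}

\begin{proof}
On the maximal interval of existence, let
$r(t)=\norm{X_0}+\int_0^t\norm V\dd s\ge\norm{X(t)}$. With $Z=0$, inequality
\eqref{eq:relax} gives $\big(\Eps\norm V+\Psi(r)\big)'\le\kappa$. Integration yields
\eqref{eq:Xbound}, which rules out blow-up.
\end{proof}

\section{Passage to the zero-inertia limit}\label{sec:limit}

The distance $W_\infty(\mu,\nu)$ is the infimum, over all couplings of $\mu$ and $\nu$, of
the essential supremum of the distance between the two components. It dominates all the
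other Wasserstein distances.

\begin{Theorem}[Convergence to the first-order model]\label{thm:main}
Assume \eqref{H}, let $f_0\in\Pc(\R^{2d})$ satisfy $\int v\dd f_0=0$, and fix $T>0$. Let
$f_\Eps$ be the solution of \eqref{eq:kinetic}, with spatial marginal $\rho_\Eps$. Let
$(\rho,u)$ be the unique solution of \eqref{eq:macro} whose datum $\rho_0$ is the spatial
marginal of $f_0$, and put $f(t,x,v)=\rho(t,x)\,\delta(v-u(t,x))$. There are constants
$C,\eta>0$, depending only on $T$, $\phi$, $K$ and the radius of $\supp f_0$, such that the
following hold for $0<\Eps\le1$ and $0\le t\le T$.
\begin{itemize}
\item[(a)] If $(x_\Eps,v_\Eps)$ is the characteristic issued from
$(x_0,v_0)\in\supp f_0$ and $x(t)=\T^t(x_0)$, then
\[
 |x_\Eps(t)-x(t)|\le C\Eps,\qquad
 |v_\Eps(t)-u(t,x(t))|\le C\big(\Eps+e^{-\eta t/\Eps}\big).
\]
\item[(b)] The measures satisfy
\[
 W_\infty\big(\rho_\Eps(t),\rho(t)\big)\le C\Eps,\qquad
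 W_\infty\big(f_\Eps(t),f(t)\big)\le C\big(\Eps+e^{-\eta t/\Eps}\big).
\]
\end{itemize}
In particular, as $\Eps\to0$, we have $\rho_\Eps(t)\to\rho(t)$ weak-$*$ for every
$t\in[0,T]$, and $f_\Eps(t)\to f(t)$ weak-$*$ for every $t\in(0,T]$.
\end{Theorem}

\begin{proof}
Let $Y$ solve \eqref{eq:Y} and $(X,V)$ solve \eqref{eq:XV}. By \eqref{eq:Ybound} and
\eqref{eq:Xbound}, on $[0,T]$ both $\norm X$ and $\norm Y$ are at most
\[
 R=\Psi^{-1}\big(\Psi(\norm{X_0})+\norm{V_0}+\kappa T\big).
\]
Put $\eta=\phi(2R)$ and $M=\ell\,(1+\kappa/\eta)$. By \eqref{eq:U}, the curve
$\dot Y=U(Y)$ is bounded by $\kappa/\eta$ and is Lipschitz in time with constant
$\Lambda=M\kappa/\eta^2$.

\smallskip
\emph{Step 1: positions.} Let $p=\norm{X-Y}$ and $q=\norm{V-\dot Y}$. Then $p(0)=0$ and
$q(0)\le\norm{V_0}+\kappa/\eta$. Since $\F(Y,\dot Y)=0$, estimate \eqref{eq:F} gives
$\norm{\F(X,\dot Y)}\le Mp$. Proposition~\ref{prop:relax} with $Z=\dot Y$ now shows that,
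almost everywhere,
\begin{equation}\label{eq:pq}
 p'\le q,\qquad \Eps q'+\eta q\le Mp+\Eps\Lambda.
\end{equation}
So the Lipschitz function $z=\eta p+\Eps q$ satisfies $z'\le(M/\eta)z+\Eps\Lambda$. By
Gronwall's lemma,
\[
 \eta\,p(t)\le z(t)\le\Eps\big(q(0)+\Lambda T\big)e^{MT/\eta}.
\]

\smallskip
\emph{Step 2: velocities.} Inserting this bound in \eqref{eq:pq} gives
$\Eps q'+\eta q\le C\Eps$, and therefore
\[
 q(t)\le q(0)\,e^{-\eta t/\Eps}+C\Eps/\eta.
\]
In view of \eqref{eq:dictionary}, the bounds on $p$ and $q$ are statement (a).

\smallskip
\emph{Step 3: measures.} We have $f_\Eps=(X,V)\#f_0$ and, by \eqref{eq:dictionary},
$f=(Y,\dot Y)\#f_0$. Coupling points with the same label gives
$W_\infty(\rho_\Eps,\rho)\le p$ and $W_\infty(f_\Eps,f)\le p+q$, which is (b). Convergence
in $W_\infty$ implies weak-$*$ convergence.
\end{proof}

\begin{Remark}
Theorem~\ref{thm:main} contains Theorem~4.1 of \cite{FST}, together with the convergence of
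characteristics and the description of the limit in Theorems~4.4 and~4.5 there. Statements
involving velocities must exclude $t=0$, because $f_\Eps(0)=f_0$ need not equal $f(0)$;
this is the initial layer noted in \cite[Remark~4.3]{FST}.
\end{Remark}

\section{Two explicit examples}\label{sec:examples}

\textbf{Example 1} (the rate is optimal). Take $\phi\equiv1$ and $K=0$. Then $\F(X,V)=V$
for $V\in E_0$, so $U=0$ and
\[
 Y(t)=X_0,\qquad V(t)=e^{-t/\Eps}V_0,\qquad X(t)=X_0+\Eps\big(1-e^{-t/\Eps}\big)V_0.
\]
For $d=1$ and $f_0=\delta_0\otimes\frac12(\delta_{-1}+\delta_1)$, every Wasserstein distance
between $\rho_\Eps(t)$ and $\rho(t)$ equals $\Eps(1-e^{-t/\Eps})$, and the error in the
velocities equals $e^{-t/\Eps}$.

\medskip\noindent
\textbf{Example 2} (the tail condition is needed). Let $d=1$, let
$K'(x)=-\max\{-1,\min\{1,x\}\}$, and let $\rho_0=\frac12(\delta_{-1}+\delta_1)$. By
\eqref{eq:mom} the two atoms stay at opposite points $\pm y(t)$, and \eqref{eq:balance}
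reads $\phi(2y)\,\dot y=\frac12$. Thus $\Psi(y(t))=\Psi(1)+t/2$. If $\phi$ satisfies the
other conditions in \eqref{H} but is integrable, then $\Psi$ is bounded and the atoms reach
infinity in finite time.

\end{document}
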